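\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bE}{\mathbf{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Invariant multilinear differential operators:\\
Growth of the maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest order of a diffeomorphism-invariant differential operator
that depends multilinearly on $m$ tensor fields in dimension $n$. We determine
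this order up to a constant factor when $n^{2+\varepsilon}\le m\le n^A$ and $n$ is
large: it is $m\log m$, for all tensor types of bounded valence and all density
weights. For $m=O(n)$ the order is $O(m)$. In a fixed dimension $n\ge2$ it lies
between constant multiples of $m^{1+1/n}$ and $m^{1+1/\gamma}$, where
$\gamma(\gamma+3)=n-1$. Thus the growth exponent, which is $2$ on the line, tends
to $1$ as the dimension increases.
\end{abstract}

\section{Introduction}

A differential operator on tensor fields is called invariant, or natural, if it
has the same expression in all coordinate systems. The exterior differential and
the Lie bracket are the first examples. The description of such operators is an
old problem, which goes back to Veblen and is surveyed by Kirillov in \cite{Kir}.
Polarization reduces polynomial operators to multilinear ones.

For a given order, invariance is a finite system of linear equations. Any
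classification therefore begins by finding out how large the order can be.

\subsection{The maximal order problem}

Fix the types of $m$ tensor fields on an $n$-dimensional manifold. We ask for the
largest total order of an invariant $m$-linear operator on these fields, with
values in tensor fields of \emph{any} type. The target has to be left free, since
a fixed target determines the order by homogeneity \cite{CS,KT}.

The answer is known for very few arguments. For $m=1$ the order is at most $1$
\cite{Rud,Ter,Kir}. For $m=2$ it is at most $3$, by Grozman's classification
\cite{Gro}. Ternary operators on densities are treated in \cite{Bou}. When $n$ is
large compared with all other data, invariant operators can be described by graph
complexes \cite{Mar}.

For arbitrary $m$, most is known on the line. There the Wronskian has order
$m(m-1)/2$, and Feigin and Fuchs classified the skew-symmetric operators
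\cite{FF}; see also \cite{DMS}. Chen, Su, Wu and Xiao recently proved that the
order never exceeds $m^2-m+1$ \cite{CSWX}. So the growth is quadratic when $n=1$.

In higher dimension, the maximal order is finite by the Noetherianity theorem of
Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. We know of no published estimate
of its growth with $m$ for $n\ge2$. Our purpose is to give such estimates.

\subsection{Bounding the order in several variables}

Section \ref{tools} recalls the translation of the problem into polynomial
equations. For the upper bounds we keep only the equations that come from shears,
that is, from vector fields $f\,\partial/\partial x_y$ with $f$ independent of
$x_y$.

The theorems are stated in Section \ref{main}. They settle the growth problem, up
to a constant factor, when $m$ is a power of $n$ with exponent greater than $2$.
In a fixed dimension our two bounds have different exponents, and we do not
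determine the true one.

Section \ref{casimir} contains the main inequality. We single out one argument
and apply the Bochner--Kodaira commutator argument to the remaining ones. The
result involves only pairs of arguments. On each pair acts a copy of $\Sl(2)$,
dual in the sense of Howe \cite{How} to a linear group. We diagonalize its
Casimir operator and are left with inequalities between explicit eigenvalues.
Duval, Lecomte and Ovsienko \cite{DLO} used the same reduction, from operators on
symbols to Casimir eigenvalues, for conformally equivariant quantization.

The theorems are proved in Section \ref{proofs}. The lower bounds come from a
comparison of Hilbert series, in the manner of Golod and Shafarevich.

Section \ref{examples} tests the results on two classical operators, the second
fundamental form and the Wronskian.

\section{Definitions and reductions}\label{tools}

\subsection{Invariant operators on tensor fields}

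A \emph{tensor type} is a non-zero $\gl(n,\bbC)$-submodule $E$ of
$(\bbC^n)^{\otimes t_1}\otimes(\bbC^{n*})^{\otimes t_2}$, twisted by a complex
multiple of the trace. This multiple is the density weight, and $t_1+t_2$ is the
\emph{valence}. Types of valence $0$ are densities. A vector field $X$ acts on
$\cT(E)=C^\infty(\bbR^n)\otimes E$ by
\begin{equation}\label{lie}
L_X\varphi=X(\varphi)+\sum_{u,y}(\partial_uX^y)\,\rho_{uy}\varphi ,
\end{equation}
where $\rho_{uy}$ is the action of $x_u\partial_y$ on constant tensors.

An $m$-linear differential operator
$\cT(E_1)\times\dots\times\cT(E_m)\to\cT(E_0)$ is \emph{invariant} if it commutes
with all Lie derivatives. By invariance under translations and dilations, it has
constant coefficients and all its terms contain the same total number of
derivatives. This number is its \emph{order}.

\begin{defi}
For $\bE=(E_1,\dots,E_m)$, let $\ord_n(\bE)$ be the supremum of the orders of the
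non-zero invariant operators with these arguments, the type $E_0$ being arbitrary.
\end{defi}

\subsection{Symbols}

Let $\fL_1$ be the Lie algebra of complex polynomial vector fields that vanish to
second order at the origin. It acts on
$$
M=\bigotimes_{i=1}^m\big(\bbC[x_1,\dots,x_n]\otimes E_i\big)=\bigoplus_{k\ge0}M_k,
$$
where $k$ is the total polynomial degree. Let $\cS_k\subset M_k^*$ be the
annihilator of $M_k\cap\fL_1M$. It is a $\gl(n,\bbC)$-module. The following
statement is classical \cite{Kir,CS}.

\begin{lem}\label{dictionary}
There is a non-zero invariant operator of order $k$ if and only if $\cS_k\ne0$.
\end{lem}

\begin{proof}
Evaluation at the origin turns such an operator into a non-zero map $M_k\to E_0$.
This map kills $M_k\cap\fL_1M$, because $(L_X\varphi)(0)=0$ for $X\in\fL_1$.

Conversely, an irreducible quotient $E_0$ of $M_k/(M_k\cap\fL_1M)$ is a tensor
type. The projection $M_k\to E_0$ defines an operator with constant coefficients.
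At the origin, it satisfies the invariance identity for constant fields, for
linear fields and for $\fL_1$. That identity involves finite jets only, so it
holds for all vector fields. By translation it holds at every point.
\end{proof}

We evaluate $\sigma\in\cS_k$ on the degree $k$ part of
$\exp(\zeta_1\cdot x)\,e_1\otimes\dots\otimes\exp(\zeta_m\cdot x)\,e_m$. This gives
its \emph{symbol} $\sigma(\zeta_1,\dots,\zeta_m;e)$. The symbol is a homogeneous
polynomial of degree $k$ in the $\zeta_i\in\bbC^n$, and it is linear in
$e\in E_1\otimes\dots\otimes E_m$.

\subsection{The shear equations}

Write $n=r+N$ with $r,N\ge1$, and $\zeta_i=(\xi_i,\eta_i)\in\bbC^r\times\bbC^N$.
From now on $\alpha$ is a multi-index in the first $r$ coordinates, and $y$ is one
of the last $N$ coordinates. The \emph{shear equations} for a polynomial
$v(\zeta_1,\dots,\zeta_m)$ are
\begin{equation}\label{shear}
\sum_{i=1}^m\eta_{iy}\,\partial_{\xi_i}^{\alpha}\,v=0
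\qquad\text{for all $y$ and all $|\alpha|\ge2$.}
\end{equation}
The fields $x^\alpha\partial_y$ are divergence-free. Hence, if all the $E_i$ are
densities, every element of $\cS_k$ solves (\ref{shear}). We give two ways of
passing from general tensors to this scalar situation.

\begin{lem}\label{component}
Suppose that the $E_i$ have valence at most $R$ and that $\cS_k\neq0$. Let $n\ge2$
and $N=\lfloor n/2\rfloor$. Then (\ref{shear}) has a non-zero solution that is
homogeneous of degree $k_1$ in the $\xi_i$ and of degree $k_2$ in the $\eta_i$,
with
$$
k_1+k_2=k,\qquad k_1\ge k/2-Rm .
$$
\end{lem}

\begin{proof}
Choose a basis of $E_1\otimes\dots\otimes E_m$ consisting of weight vectors, and a
non-zero weight vector $\sigma\in\cS_k$. For each basis vector $e$, the polynomial
$\sigma(\cdot\,;e)$ has a definite total degree in each of the $n$ coordinate
directions. Take one non-zero such polynomial. Number the coordinates so that its
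degree in the first $r$ directions is at least $k/2$.

Let $\epsilon(e)$ be the eigenvalue of $\sum_{u\le r}\rho_{uu}$ on $e$. Any two of
these eigenvalues differ by an integer of absolute value at most $Rm$. The sum of
$\epsilon(e)$ and the $\xi$-degree of $\sigma(\cdot\,;e)$ is the same for all
non-zero components. So every such component has $\xi$-degree at least $k/2-Rm$.

Among the non-zero components choose $v=\sigma(\cdot\,;e)$ with
$\mathrm{Re}\,\epsilon(e)$ maximal. For $X=x^\alpha\partial_y$, the second term of
(\ref{lie}) raises $\epsilon$ by one. It therefore contributes nothing when
$\sigma$ is evaluated on $L_X(\varphi\otimes e)$, for any scalar polynomial
$\varphi$. The first term gives (\ref{shear}).
\end{proof}

\begin{lem}\label{densities}
Let $n\ge2$, and let the $E_i$ have valence at most $R$. If there is a non-zero
invariant operator of order $k$ on these types, then there is one of order at
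least $k$ on at most $m(1+nR)$ densities.
\end{lem}

\begin{proof}
Vector fields are $(n-1)$-forms twisted by a density. So $E_i$ is a quotient of a
twist of $(\bbC^{n*})^{\otimes t}$ with $t\le nR$. For a density $\varphi$ and
functions $f_1,\dots,f_t$, project $\varphi\,df_1\otimes\dots\otimes df_t$ to
$\cT(E_i)$. This is an invariant operator, and its values span $\cT(E_i)$.
Substitute it in the $i$-th argument, for each $i$.
\end{proof}

\section{Main results}\label{main}

We now state the theorems; their proofs occupy Section \ref{proofs}. Logarithms
are natural. No constant depends on the density weights.

\subsection{Large dimension}

\begin{thm}\label{upper}
There are absolute constants $C$ and $n_0$ with the following property. Let
$n\ge n_0$, put $\ell=\log(2+m/n)$, and assume $\ell\le n^{1/3}$. If
$E_1,\dots,E_m$ have valence at most $R$, then
\begin{equation}\label{upperbound}
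\ord_n(\bE)\le C\,m\left(R+\ell+\frac{\ell^2}{\log n}\right).
\end{equation}
\end{thm}

\begin{thm}\label{lower}
For all $n$, $m$ and all tensor types $E_1,\dots,E_m$,
\begin{equation}\label{lowerbound}
\ord_n(\bE)\ge m\left(\frac{n}{n+2}\,\log\frac{m}{n^2}-3\right).
\end{equation}
\end{thm}

The two bounds match when the number of arguments is polynomial in the dimension.

\begin{cor}\label{sharp}
Fix $R\ge0$, $\varepsilon>0$ and $A\ge2+\varepsilon$. There are constants
$C',C''>0$ such that, for all sufficiently large $n$, all $m$ with
$n^{2+\varepsilon}\le m\le n^A$, and all types $E_1,\dots,E_m$ of valence at most
$R$,
$$
C'\,m\log m\le\ord_n(\bE)\le C''\,m\log m .
$$
\end{cor}

\begin{proof}
In this range $\ell\le\log m\le A\log n$, and
$\log(m/n^2)\ge\frac{\varepsilon}{2+\varepsilon}\log m$.
\end{proof}

\begin{rmk}
For $m=O(n)$ and bounded valence, (\ref{upperbound}) gives order $O(m)$. This is
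attained by $df_1\otimes\dots\otimes df_m$. The passage from linear to superlinear
growth thus takes place between $m\asymp n$ and $m\asymp n^2$. We do not locate it
more precisely.
\end{rmk}

\subsection{Fixed dimension}

For $n\ge2$, let $\gamma_n$ be the positive root of $\gamma(\gamma+3)=n-1$, namely
$$
\gamma_n=\frac{\sqrt{4n+5}-3}{2}.
$$

\begin{thm}\label{fixed}
For every $n\ge2$ there are constants $c_n,C_n,m_n>0$ such that, for $m\ge m_n$
and all types $E_1,\dots,E_m$ of valence at most $R$,
$$
c_n\,m^{1+1/n}\le\ord_n(\bE)\le C_n\big((R+1)m\big)^{1+1/\gamma_n}.
$$
The upper bound holds for all $m\ge1$.
\end{thm}

\begin{rmk}
The upper exponent is less than $2$ for $n\ge6$. It equals $3/2$ for $n=11$, and
it is $1+O(n^{-1/2})$ in general. We do not claim that it is optimal.
\end{rmk}

\section{A commutator inequality and its diagonalization}\label{casimir}

\subsection{Hermitian structure}

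Fix a real number $\nu\ge2$ and put $W(d)=\Gamma(\nu+d)$. For a monomial in
$\zeta_1,\dots,\zeta_m$, let $a_i$ and $b_i$ be its degrees in $\xi_i$ and
$\eta_i$, and let $d_i=a_i+b_i$. We also regard $a_i,b_i,d_i$ as diagonal
operators. We declare the monomials orthogonal, with
\begin{equation}\label{norm}
\Big\|\prod_i\zeta_i^{\beta_i}\Big\|^2=\prod_i\beta_i!\;W(d_i).
\end{equation}
This norm is invariant under $\mathrm{U}(n)$. For $\nu>n$ it is, up to a constant,
dual to a weighted Bergman norm of the unit ball in each argument.

For $p\ge0$ set
\begin{equation}\label{omega}
\omega^+_p(d)=\frac{W(d)}{W(d+p-1)},\qquad
\omega^-_p(d)=\frac{W(d-p+1)}{W(d)} .
\end{equation}
The second formula is used for $p\le d$; for $p>d$ we put $\omega_p^-(d)=0$. Note
that $\omega_0^+(d)=\nu+d-1$ and $\omega_0^-(d)=\nu+d$. Since $\Gamma$ is
log-convex,
\begin{equation}\label{convex}
\omega_p^+(d)\le\omega_p^-(d)\qquad(0\le p\le d).
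\end{equation}

Consider a single argument $(\xi,\eta)$, and let
$P_{\alpha y}=\eta_y\partial_\xi^\alpha$ with $|\alpha|=p\ge2$. On polynomials of
degree $d$, its adjoint is
$P_{\alpha y}^*=\omega_p^+(d)\,\xi^\alpha\partial_{\eta_y}$. On polynomials of
bidegree $(a,b)$ one has $\sum_y\eta_y\partial_{\eta_y}=b$ and
$\sum_y\partial_{\eta_y}\eta_y=b+N$. Hence, for $|\alpha|=|\alpha'|=p$ and $d=a+b$,
\begin{equation}\label{commutator}
\sum_y[P_{\alpha'y},P^*_{\alpha y}]
=b\,\omega_p^+(d)\,\partial_\xi^{\alpha'}\xi^\alpha
-(b+N)\,\omega_p^-(d)\,\xi^\alpha\partial_\xi^{\alpha'} .
\end{equation}

\subsection{The basic inequality}

Let $v$ be a homogeneous solution of (\ref{shear}). We allow $v$ to take its
values in a finite-dimensional Hermitian space. Fix an index $j$, and denote by
$\|\cdot\|_j$ the norm (\ref{norm}) with the factor $W(d_j)$ omitted. For this
norm, multiplication by a coordinate of $\zeta_j$ is adjoint to the corresponding
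derivative. In particular, if $u$ has degree $c$ in $\xi_j$, then
\begin{equation}\label{euler}
\sum_{|\alpha|=p}\frac{\|\partial_{\xi_j}^\alpha u\|_j^2}{\alpha!}
=\binom cp\|u\|_j^2 .
\end{equation}

Let $v_{c,h}$ be the component of $v$ of bidegree $(c,h)$ in $(\xi_j,\eta_j)$, and
put $F(c,h)=\|v_{c,h}\|_j^2$. Components with a negative index are zero. When
$F(c,h)>0$, we write
$$
\langle Z\rangle_{c,h}=\frac{\langle Zv_{c,h},v_{c,h}\rangle_j}{F(c,h)}
$$
for the mean value of an operator $Z$. For $i\ne j$ define
\begin{equation}\label{AB}
A_p^{i}=\sum_{|\alpha|=|\alpha'|=p}
\frac{\xi_j^{\alpha'}\partial_{\xi_j}^{\alpha}\;\xi_i^\alpha\partial_{\xi_i}^{\alpha'}}
{\alpha!\,\alpha'!},
\qquad
B_p^{i}=\sum_{|\alpha|=|\alpha'|=p}
\frac{\xi_j^{\alpha'}\partial_{\xi_j}^{\alpha}\;\partial_{\xi_i}^{\alpha'}\xi_i^\alpha}
{\alpha!\,\alpha'!},
\end{equation}
and put
\begin{equation}\label{Delta}
\Delta_p=\sum_{i\ne j}\Big(b_i\,\omega_p^+(d_i)\,B^i_p
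-(b_i+N)\,\omega_p^-(d_i)\,A^i_p\Big).
\end{equation}

\begin{pro}\label{basic}
If $F(c,h)>0$ and $2\le p\le c$, then $F(c-p,h+1)>0$ and
\begin{equation}\label{basicineq}
\begin{split}
\langle\Delta_p\rangle_{c,h}\ge{}&
\frac{(h+N)^2}{h+1}\binom cp^{2}\frac{F(c,h)}{F(c-p,h+1)}\\
&-(h+N-1)\binom cp\binom{c+p}{p}\frac{F(c+p,h-1)}{F(c,h)} .
\end{split}
\end{equation}
\end{pro}

\begin{proof}
All multi-indices have length $p$, and all scalar products are those of
$\|\cdot\|_j$. Put $Q_{\alpha y}=\sum_{i\ne j}\eta_{iy}\partial^\alpha_{\xi_i}$.
For every bidegree $(c',h')$, the shear equations give
\begin{equation}\label{shear2}
Q_{\alpha y}\,v_{c',h'}=-\eta_{jy}\,\partial_{\xi_j}^\alpha\,v_{c'+p,h'-1}.
\end{equation}
Introduce the polynomials
$$
w_\alpha=\frac{1}{\alpha!}\,\partial^\alpha_{\xi_j}v_{c,h},\qquad
T_y=\sum_\alpha Q_{\alpha y}^*w_\alpha,\qquad
u_y=\partial_{\eta_{jy}}v_{c-p,h+1}.
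$$
Commuting $Q_{\alpha'y}$ with $Q_{\alpha y}^*$, we find
$$
\sum_y\|T_y\|^2
=\sum_{y,\alpha,\alpha'}
\big\langle[Q_{\alpha'y},Q^*_{\alpha y}]w_\alpha,w_{\alpha'}\big\rangle
+\sum_{y,\alpha,\alpha'}
\big\langle Q_{\alpha'y}w_\alpha,Q_{\alpha y}w_{\alpha'}\big\rangle .
$$
By (\ref{commutator}), the first sum equals
$F(c,h)\langle\Delta_p\rangle_{c,h}$. By (\ref{shear2}) and two applications of
(\ref{euler}), the second sum equals
$$
\sum_{y,\alpha,\alpha'}
\frac{\|\eta_{jy}\partial_{\xi_j}^{\alpha+\alpha'}v_{c+p,h-1}\|^2}{\alpha!\,\alpha'!}
=(h+N-1)\binom cp\binom{c+p}p F(c+p,h-1).
$$

It remains to bound $\sum_y\|T_y\|^2$ from below. By (\ref{shear2}) we have
$\sum_yQ_{\alpha y}u_y=-(h+N)\partial^\alpha_{\xi_j}v_{c,h}$. Therefore
$$
\sum_y\langle T_y,u_y\rangle=-(h+N)\binom cpF(c,h)\ne0,
\qquad
\sum_y\|u_y\|^2=(h+1)F(c-p,h+1).
$$
The Cauchy--Schwarz inequality now gives both assertions.
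\end{proof}

\subsection{The Casimir operator of a pair of arguments}

Fix $i\ne j$. The operators $J_+=\xi_i\cdot\partial_{\xi_j}$,
$J_-=\xi_j\cdot\partial_{\xi_i}$ and $J_0=a_i-a_j$ span a copy of $\Sl(2)$. Its
Casimir operator is $4J_-J_++J_0^2+2J_0$.

Consider the polynomials with prescribed degrees in all the groups of variables,
and with $a_i=a$, $a_j=c$. On this space the Casimir operator is self-adjoint.
Its eigenspaces are therefore orthogonal. They are indexed by integers $s$ with
$0\le s\le\min(a,c)$, where $a+c-2s$ is the highest weight of the corresponding
$\Sl(2)$-module.

\begin{lem}\label{eigen}
On the eigenspace of index $s$, the operators $A_p^i$ and $B_p^i$ act by scalars
$A_p$ and $B_p$. Put $g_l=\binom{a-s}{l}\binom{c-s}{l}$ for
$0\le l\le\min(a,c)-s$. Then
\begin{equation}\label{generating}
\sum_pA_p\tau^p=(1-\tau)^s\sum_lg_l\tau^l,\qquad
\sum_pB_p\tau^p=\sum_lg_l\tau^l(1+\tau)^{c-s-l}.
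\end{equation}
In particular $A_0=B_0=1$, $A_1\le ac$ and $B_1=A_1+c$. Both $A_p$ and $B_p$
vanish for $p>c$.
\end{lem}

\begin{proof}
By the multinomial formula, $B_p^i=J_-^pJ_+^p/p!^2$. In the irreducible module we
may take $J_+=X\partial_Y$ and $J_-=Y\partial_X$, acting on $X^{a-s}Y^{c-s}$. This
gives
\begin{equation}\label{Bp}
B_p=\binom{c-s}{p}\binom{a-s+p}{p}=\sum_lg_l\binom{c-s-l}{p-l},
\end{equation}
where the second equality is Vandermonde's identity. This is the second formula
in (\ref{generating}).

The Leibniz rule reads
$$
\frac{\partial^{\alpha'}\xi^\alpha}{\alpha!\,\alpha'!}
=\sum_\kappa\frac{\xi^{\alpha-\kappa}\partial^{\alpha'-\kappa}}
{\kappa!\,(\alpha-\kappa)!\,(\alpha'-\kappa)!}.
$$
Apply it to $\xi_i$ in (\ref{AB}). The operator
$\sum_{|\kappa|=p-l}\xi_j^\kappa\partial_{\xi_j}^\kappa/\kappa!$ equals
$\binom{c-l}{p-l}$ in degree $c-l$, so we obtain
$B_p^i=\sum_{l\le c}\binom{c-l}{p-l}A_l^i$. This relation is triangular with unit
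diagonal. Hence the $A_l^i$ are scalars too, and
$$
\sum_pB_p\tau^p=(1+\tau)^c\sum_lA_l\Big(\frac{\tau}{1+\tau}\Big)^l .
$$
Comparison with the second formula in (\ref{generating}) gives the first.
\end{proof}

\subsection{Two inequalities for the eigenvalues}

A single operator $\Delta_p$ need not have a sign. We show that suitable sums over
all $p\ge0$ do. The first sum has geometric coefficients.

\begin{lem}\label{geometric}
Let $0<\theta\le\nu/2$. Let $a,b,c\ge0$ be integers, put $d=a+b$, and let $A_p,B_p$
be given by (\ref{generating}) for some $0\le s\le\min(a,c)$. Then
$$
0\le\sum_{p\ge0}\theta^p\omega_p^+(d)B_p\le
\exp\Big(\frac{4\theta c}{\nu+b}\Big)\sum_{p\ge0}\theta^p\omega_p^-(d)A_p .
$$
\end{lem}

\begin{proof}
The first inequality follows from (\ref{Bp}). For the second, put
$$
\phi_s(x)=\sum_{t=0}^s\binom st\frac{(-\theta)^t}{x(x-1)\cdots(x-t+1)} .
$$
We claim that
\begin{equation}\label{phi}
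\phi_s(x)\ge(1-\theta/x)^s\qquad\text{for }x\ge s+\theta .
\end{equation}
This is an equality for $s=0,1$. For $s\ge2$, comparison of the coefficients of
$\theta^t$ gives
\begin{align*}
\phi_s(x)&=\phi_{s-1}(x)-\frac\theta x\,\phi_{s-1}(x-1),\\
\phi_{s-1}(x)-\phi_{s-1}(x-1)&=\frac{(s-1)\theta}{x(x-1)}\,\phi_{s-2}(x-2).
\end{align*}
By induction the last expression is non-negative. So
$\phi_s(x)\ge(1-\theta/x)\phi_{s-1}(x)$, and (\ref{phi}) follows.

Now expand the two sums of the lemma by (\ref{generating}), and compare the
coefficients of $g_l\theta^l$. For the sum with $B_p$, this coefficient is
$$
\sum_t\binom{c-s-l}{t}\theta^t\omega^+_{l+t}(d)
\le\omega_l^+(d)\Big(1+\frac{\theta}{\nu+b-1}\Big)^{c}
\le\omega_l^+(d)\exp\Big(\frac{2\theta c}{\nu+b}\Big).
$$
For the sum with $A_p$, note that $l+s\le a$. Thus $x=\nu+d-l$ satisfies
$x\ge\nu+b+s$, and (\ref{phi}) applies. The coefficient is
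$$
\sum_t\binom st(-\theta)^t\omega^-_{l+t}(d)=\omega_l^-(d)\,\phi_s(x)
\ge\omega_l^-(d)\Big(1-\frac\theta{\nu+b}\Big)^c
\ge\omega_l^-(d)\exp\Big(-\frac{2\theta c}{\nu+b}\Big).
$$
We conclude by (\ref{convex}).
\end{proof}

The second sum has the coefficients $(\gamma)_p=\gamma(\gamma+1)\cdots(\gamma+p-1)$.

\begin{lem}\label{gauss}
Let $\gamma>0$ satisfy $\gamma(\gamma+3)=N$, and let $\nu=N+\gamma+3$. For all
integers $a,b\ge0$, with $d=a+b$, the series below converge and
$$
b\sum_{p\ge0}(\gamma)_p\,\omega_p^+(d)\binom{a+p}{p}
\le(b+N)\sum_{p\ge0}(\gamma)_p\,\omega_p^-(d)\binom ap .
$$
\end{lem}

\begin{proof}
Denote the two series by $\Sigma^+$ and $\Sigma^-$, and put $x=\nu+b$, $z=\nu+d$.
The summation formulas of Gauss and of Chu--Vandermonde \cite[\S2.2]{AAR} give
\begin{align*}
\Sigma^+&=(z-1)\,{}_2F_1(\gamma,a+1;z-1;1)
=\frac{\Gamma(z)\,\Gamma(x-\gamma-2)}{\Gamma(z-\gamma-1)\,\Gamma(x-2)},\\
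\Sigma^-&=z\;{}_2F_1(-a,\gamma;-z;1)
=\frac{\Gamma(z+\gamma+1)\,\Gamma(x+1)}{\Gamma(z)\,\Gamma(x+\gamma+1)} .
\end{align*}
The first series converges because $x-\gamma-2>0$, and the second terminates.

By log-convexity, $\Gamma(z)^2\le\Gamma(z+\gamma+1)\Gamma(z-\gamma-1)$. Let
$\psi=\Gamma'/\Gamma$. For $t>1$ one has
$\psi'(t)=\sum_{l\ge0}(t+l)^{-2}\le1/(t-1)$. Hence
$$
\log\frac{\Sigma^+}{\Sigma^-}
\le\int_0^\gamma\big(\psi(x+1+t)-\psi(x-\gamma-2+t)\big)\,dt
\le\frac{\gamma(\gamma+3)}{x-\gamma-3}=\frac{N}{b+N}.
$$
Finally, $b/(b+N)=1-N/(b+N)\le\exp(-N/(b+N))$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Both upper bounds follow the same plan. The sum of the $\Delta_p$ over $p\ge0$,
with suitable coefficients, is non-positive. So the sum over $p\ge2$ is bounded
above by means of the two missing terms $p=0,1$. On the other hand, Proposition
\ref{basic} makes this sum large if the $j$-th argument carries many derivatives.

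\subsection{Proof of Theorem \ref{upper}}

Suppose that $\cS_k\ne0$, and put $K=k/(20m)-8$. We assume that
\begin{equation}\label{assume}
k\ge10Rm,\qquad K\ge C_1\Big(\ell+\frac{\ell^2}{\log n}\Big),
\end{equation}
and derive a contradiction, provided the absolute constants $C_1$ and $n_0$ are
large enough. Since $\ell\ge\log2$, this proves the theorem. We may suppose that
$K\ge8$, so that $k\le40mK$.

\subsubsection{Choice of the parameters}

Put $N=\lfloor n/2\rfloor$ and $N'=(N-1)/2$. For large $n$ we have $N\ge n/3$ and
$N'\ge N/3\ge1$. Fix an integer $P_0\ge2$ such that
\begin{equation}\label{P0}
3^P>36000\,P^2e^P\qquad\text{for all }P\ge P_0 .
\end{equation}
We set
$$
\nu=K,\qquad P=P_0+\big\lceil\ell+\log\min(N,K)\big\rceil,\qquad G=36P^2 .
$$
We claim that
\begin{equation}\label{parameters}
9P\le K,\qquad 4G\,e^{4G/K}\le N' .
\end{equation}
Indeed, $P\le P_0+1+\ell+\log K$, which gives the first inequality when $C_1$ is
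large. Next, by (\ref{assume}) with $C_1$ large,
$$
P^2\le3(P_0+1)^2+3\ell^2+3\log K\,\log n\le\frac{K\log n}{576},
$$
so that $e^{4G/K}\le n^{1/4}$. The hypothesis $\ell\le n^{1/3}$ gives
$P\le2n^{1/3}$ for large $n$. Thus $4Ge^{4G/K}\le576\,n^{11/12}$, and this is at
most $N'$ for $n\ge n_0$.

Since $e^t-1\le te^t$ for $t\ge0$, it follows from (\ref{parameters}) that
\begin{equation}\label{slack}
(b+1)\Big(\exp\frac{4G}{\nu+b}-1\Big)\le N'\qquad\text{for all }b\ge0 .
\end{equation}

\subsubsection{Choice of a component}

Let $v$ be the solution given by Lemma \ref{component}, normalized by $\|v\|=1$.
By (\ref{assume}), its degrees satisfy $k_1-k_2/2\ge k/10$. For each $j$, the
numbers $\pi(c,h)=\|v_{c,h}\|^2=W(c+h)F(c,h)$ form a probability distribution.
The $m$ mean values of $c-h/2$ add up to $k_1-k_2/2$. We fix a $j$ for which this
mean value is at least $k/(10m)$.

Let $2^\mu$ be the maximum of $\pi(c,h)\,2^{c-h/4}$. By Jensen's inequality and
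the bound $\pi\le\pi^{3/4}$,
$$
2^{k/(20m)}\le\sum_{c,h}\pi(c,h)\,2^{c/2-h/4}
\le2^{3\mu/4}\sum_{c,h\ge0}2^{-c/4-h/16}\le2^{3\mu/4+8}.
$$
Hence $\mu\ge K$. From now on $(c,h)$ is a point where the maximum is attained,
and we put $d=c+h$ and $z=\nu+d$. As $\pi\le1$, we have $c-h/4\ge K$. Therefore
\begin{equation}\label{sector}
c\ge K,\qquad z\le6c .
\end{equation}
Maximality also gives, for $2\le p\le c$,
$$
\frac{F(c,h)}{F(c-p,h+1)}\ge2^{-p-1/4}\,\omega_p^-(d),\qquad
\frac{F(c+p,h-1)}{F(c,h)}\le2^{-p-1/4}\,\omega_p^+(d).
$$
Proposition \ref{basic} then yields
\begin{equation}\label{self}
\langle\Delta_p\rangle_{c,h}\ge2^{-p-1/4}\,\frac{h+N}{h+1}
\left[(h+N)\,\omega_p^-(d)\binom cp^2
-(h+1)\,\omega_p^+(d)\binom cp\binom{c+p}p\right].
\end{equation}

\subsubsection{Comparison of the two sides}

Put $\theta=G/c$. By (\ref{parameters}) and (\ref{sector}), we have
$\theta\le\nu/2$ and $P\le c$. We estimate
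$$
\Xi=\sum_{p=2}^c\theta^p\langle\Delta_p\rangle_{c,h}
$$
from both sides.

For the upper estimate, fix $i\ne j$, the bidegree $(a_i,b_i)=(a,b)$ and a Casimir
eigenspace. There the $i$-th term of $\sum_{p\ge0}\theta^p\Delta_p$ is a scalar.
It is non-positive, by Lemma \ref{geometric} and (\ref{slack}). Its part with
$p\ge2$ is thus at most the negative of its part with $p=0,1$. By Lemma
\ref{eigen}, this bound is
$$
N(\nu+d_i)+b+\theta(NA_1-bc)\le N\big(\nu+(1+G)d_i\big).
$$
The eigenspaces are orthogonal, and $\sum_{i\ne j}d_i\le k$ on every monomial of
$v$. Consequently
\begin{equation}\label{Xiupper}
\Xi\le N\big(mK+(1+G)k\big)\le81\,GNmK .
\end{equation}

For the lower estimate, write the bracket in (\ref{self}) as
$Y_p+N'\omega_p^-(d)\binom cp^2$, where
$$
Y_p=(h+1+N')\,\omega_p^-(d)\binom cp^2-(h+1)\,\omega_p^+(d)\binom cp\binom{c+p}p .
$$
Apply Lemma \ref{geometric} with $a=c$, $b=h$, $s=0$, and with $\theta/2$ in place
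of $\theta$. Together with (\ref{slack}), it gives
$\sum_{p\ge0}(\theta/2)^pY_p\ge0$. Moreover $Y_0=N'z+h+1\le2N'z$ and
$(\theta/2)Y_1\le N'\theta c^2\le N'Gz$. Hence
$$
\sum_{p\ge2}(\theta/2)^pY_p\ge-N'z\,(2+G).
$$
The other terms are non-negative, and we keep only the one with $p=P$. Since
$\omega_P^-(d)\ge z^{1-P}$ and $\binom cP\ge(c/P)^P$, we get from (\ref{sector})
$$
(\theta/2)^P\omega_P^-(d)\binom cP^2\ge z\Big(\frac{Gc}{2P^2z}\Big)^P\ge3^Pz .
$$
Finally, $(h+N)z/(h+1)\ge\max(N,K)$ and $2^{-1/4}N'\ge N/4$. As $3^P>2+G$ by
(\ref{P0}), we obtain
\begin{equation}\label{Xilower}
\Xi\ge\frac N4\,\max(N,K)\,\big(3^P-2-G\big).
\end{equation}

We now compare (\ref{Xiupper}) with (\ref{Xilower}). Using $m/N\le3e^\ell$ and the
definition of $P$, we find
$$
3^P\le2+G+324\,G\,\frac mN\,\min(N,K)\le974\,G\,e^P\le36000\,P^2e^P .
$$
This contradicts (\ref{P0}), and Theorem \ref{upper} is proved.\qed

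\subsection{Proof of Theorem \ref{lower}}

\begin{lem}\label{count}
For all real numbers $K>K'>0$,
$$
\ord_n(\bE)\ge mK'-\frac{2n^2}{K-K'}\Big(1+\frac Kn\Big)^{n+2}.
$$
\end{lem}

\begin{proof}
We may assume that $k=\ord_n(\bE)$ is finite. By Lemma \ref{dictionary}, the
$\fL_1$-module $M$ is generated by its components of degree at most $k$. The
Hilbert series of $M$ and of the enveloping algebra of $\fL_1$ are
$$
M(q)=\frac{\prod_i\dim E_i}{(1-q)^{nm}},\qquad
U(q)=\prod_{p\ge1}(1-q^p)^{-w_p},\qquad w_p=n\binom{n+p}{p+1}.
$$
For $0<q'<q<1$ we therefore have
\begin{equation}\label{hilbert}
M(q)\le U(q)\sum_{l\le k}q^l\dim M_l\le U(q)\,(q/q')^k\,M(q').
\end{equation}

Take $q=K/(n+K)$ and $q'=K'/(n+K')$. Then
$$
\log\frac q{q'}=\int_{K'}^K\frac{n\,dx}{x(n+x)}\ge\frac{n(K-K')}{K(n+K)},
\qquad
\log\frac{M(q)}{M(q')}=\int_{K'}^K\frac{nm\,dx}{n+x}\ge mK'\log\frac q{q'}.
$$
To bound $U(q)$, put $w(q)=\sum_{p\ge1}w_pq^p$. The sequence $w_p$ is
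non-decreasing. So $w_pq^{pl}\le w_tq^t$ for each of the $l$ integers $t$ with
$(p-1)l<t\le pl$. It follows that $w(q^l)\le w(q)/l$, and
$$
\log U(q)=\sum_{l\ge1}\frac{w(q^l)}l\le2w(q)\le\frac{2n}{q(1-q)^n}
=\frac{2n(n+K)}K\Big(1+\frac Kn\Big)^n .
$$
Take logarithms in (\ref{hilbert}) and divide by $\log(q/q')$.
\end{proof}

Now let $K=\frac n{n+2}\log(m/n^2)$. If $K\le3$, there is nothing to prove, since
the tensor product is an invariant operator of order $0$. Otherwise apply the
lemma with $K'=K-1$. We have $(1+K/n)^{n+2}\le m/n^2$, whence
$\ord_n(\bE)\ge m(K-3)$.\qed

\subsection{Proof of Theorem \ref{fixed}}

In this subsection, $\kappa$ and $\kappa_1,\kappa_2,\kappa_3$ denote positive
constants that depend only on $n$.

\subsubsection{The lower bound}

Apply Lemma \ref{count} with $K=\kappa m^{1/n}$ and $K'=K/2$. For large $m$ we
have $K\ge n$, and the subtracted term is at most $2^{n+4}n^{-n}K^{n+1}$. If
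$\kappa$ is small enough, this is at most $mK/4$. Then $\ord_n(\bE)\ge mK/4$.

\subsubsection{The upper bound}

By Lemma \ref{densities}, we may assume that all the arguments are densities.
Suppose that $\cS_k\ne0$, and put $K=k/m$ and $\gamma=\gamma_n$. We must show that
$K^\gamma=O(m)$, so we may assume $K\ge32$. We take $r=1$, $N=n-1$ and
$\nu=N+\gamma+3$.

Let $v$ be the vector-valued polynomial whose components form an orthonormal basis
of $\cS_k$, rescaled so that $\|v\|=1$. It solves (\ref{shear}). Put
$\pi(d)=\sum_{c+h=d}\|v_{c,h}\|^2$, and fix a $j$ for which
$\sum_dd\,\pi(d)\ge K$.

The space $\cS_k$ is stable under $\mathrm U(n)$ acting on all the $\zeta_i$
simultaneously. Take the orthogonal projector onto $\cS_k$, and its partial trace
over the arguments $i\ne j$. This partial trace commutes with $\mathrm U(n)$. By
Schur's lemma it is a scalar on the polynomials of degree $d$ in $\zeta_j$, a space
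of dimension $\delta_d=\binom{d+N}N$. Within this space, the bidegrees $(d,0)$ and
$(d-1,1)$ have dimensions $1$ and $N$. Hence
\begin{equation}\label{schur}
F(d,0)=\frac{\pi(d)}{W(d)\,\delta_d},\qquad
F(d-1,1)=\frac{N\pi(d)}{W(d)\,\delta_d}.
\end{equation}

Fix $c$ with $\pi(c)>0$. Since $r=1$, formula (\ref{AB}) shows that $\Delta_p$ acts
on $v_{c,0}$ as $\binom cpD_p$, where
$$
D_p=\sum_{i\ne j}\left(b_i\,\omega_p^+(d_i)\binom{a_i+p}p
-(b_i+N)\,\omega_p^-(d_i)\binom{a_i}p\right).
$$
We need three facts about these operators.

First, $Q_{py}v_{c,0}=0$ for every $p\ge2$, by (\ref{shear2}). So
(\ref{commutator}) gives
\begin{equation}\label{fact1}
\langle D_p\rangle_{c,0}
=\frac{\sum_y\|Q^*_{py}v_{c,0}\|_j^2}{p!\,F(c,0)}\ge0\qquad(p\ge2).
\end{equation}
Second, by Lemma \ref{gauss} we have $\sum_{p\ge0}(\gamma)_pD_p\le0$. The $i$-th
term of $-D_0-\gamma D_1$ is $N(\nu+d_i)+b_i+\gamma(Na_i-b_i)$. Since $m\le k$, it
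follows that
\begin{equation}\label{fact2}
\sum_{p\ge2}(\gamma)_p\langle D_p\rangle_{c,0}\le\kappa_1k .
\end{equation}
Third, let $2\le p\le c/2$. By Proposition \ref{basic} and (\ref{schur}), we have
$\pi(c-p+1)>0$ and
$$
\langle D_p\rangle_{c,0}\ge
N\binom cp\omega_p^-(c)\,\frac{\delta_{c-p+1}}{\delta_c}\,\frac{\pi(c)}{\pi(c-p+1)} .
$$
Here $\delta_{c-p+1}/\delta_c\ge2^{-N}$, and
$$
p!\binom cp\omega_p^-(c)=c\prod_{l=1}^{p-1}\frac{c-l}{\nu+c-l}
\ge c\Big(1+\frac{2\nu}c\Big)^{-c/2}\ge c\,e^{-\nu}.
$$
Therefore
\begin{equation}\label{fact3}
\langle D_p\rangle_{c,0}\ge\frac{\kappa_2\,c}{p!}\,\frac{\pi(c)}{\pi(c-p+1)}
\qquad(2\le p\le c/2).
\end{equation}

It remains to average over $c$. For $x=1,2,4,\dots$ put
$\Pi(x)=\sum_{x\le d<2x}\pi(d)$, and choose the $x$ that maximizes $x^2\Pi(x)$.
Then
$$
K\le2x+\sum_{t\ge1}2^{t+1}x\cdot4^{-t}=4x,
$$
so that $x\ge8$. We also have $\Pi(x/2)\le4\Pi(x)$. Let $c$ run over the integers
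in $[x,2x)$ with $\pi(c)>0$, and let $2\le p\le x/2$. Then $c-p+1$ lies in
$[x/2,2x)$, and the Cauchy--Schwarz inequality gives
$$
\sum_c\frac{\pi(c)^2}{\pi(c-p+1)}\ge\frac{\Pi(x)^2}{\Pi(x/2)+\Pi(x)}
\ge\frac{\Pi(x)}5 .
$$
Multiply (\ref{fact2}) by $\pi(c)$ and sum over these $c$. Discard the terms with
$p>x/2$, which are non-negative by (\ref{fact1}), and use (\ref{fact3}) for the
others. After division by $\Pi(x)$ we obtain
$$
\kappa_1k\ge\frac{\kappa_2\,x}5\sum_{p=2}^{x/2}\frac{(\gamma)_p}{p!}
\ge\kappa_3\,x^{\gamma+1},
$$
because $(\gamma)_p/p!\sim p^{\gamma-1}/\Gamma(\gamma)$. Since $k=mK$ and
$x\ge K/4$, this gives $K^\gamma\le4^{\gamma+1}(\kappa_1/\kappa_3)\,m$. Theorem
\ref{fixed} is proved.\qed

\section{Two classical examples}\label{examples}

\subsection{The second fundamental form}

Take $m=n+1$ functions, regarded as a parametrized hypersurface. Its affine second
fundamental form is the invariant operator
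$\det(\partial_u\partial_{u'}f,\partial_1f,\dots,\partial_nf)$. For $r=1$, the
symbol of the component $u=u'=1$ is
$$
v=\det\big(\xi_i^2,\ \xi_i,\ \eta_{i1},\dots,\eta_{iN}\big)_{1\le i\le N+2}.
$$
Take $(c,h)=(2,0)$ and $p=2$. Counting the monomials of the determinant, we find
$F(0,1)/F(2,0)=N\,W(2)/W(1)$. So the right-hand side of (\ref{basicineq}) equals
$N/(\nu+1)$. On the left-hand side, only the $N$ arguments of bidegree $(0,1)$
contribute, each by $\omega_2^+(1)=1/(\nu+1)$. Thus Proposition \ref{basic} is an
equality in this case.

\subsection{Wronskians}

Take $m=\binom{n+d}{d}$ functions. The Wronskian
$\det(\partial^\beta f_i)_{|\beta|\le d}$ is an invariant operator with values in
densities. Its order is $mdn/(n+1)$. In a fixed dimension, this has the same
growth $m^{1+1/n}$ as the lower bound of Theorem \ref{fixed}.

Now fix $d\ge3$ and let $n$ tend to infinity. The order of the Wronskian stays
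below $dm$, whereas by Corollary \ref{sharp} the maximal order for the same
arguments is comparable to $m\log n$. In large dimension, Wronskians therefore
miss the maximal order by a logarithmic factor. The operators that reach it are
obtained here by counting, and we have no explicit formula for them.

\end{document}
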